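\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amscd,cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\def\cE{\mathcal E}
\def\cM{\mathcal M}
\def\cR{\mathcal R}
\def\cH{\mathcal H}
\def\cZ{\mathcal Z}
\def\cL{\mathcal L}
\def\cC{\mathcal C}
\def\cN{\mathcal N}
\def\pp{\partial}
\def\e{\epsilon}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\title{\bf Newton-Cartan, Kaluza-Klein\\ and exact solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaluza-Klein reduction and the nonrelativistic limit are known to commute as operations on field equations. We study whether they commute on solutions. Locally they do, given at least two unreduced and three total space dimensions: every analytic nonrelativistic solution begins a convergent $1/c$ series of exact relativistic solutions with the same Kaluza-Klein symmetry. This holds for any internal Lie group, any dilaton coupling and any order of truncation, also in the strong field expansion. Both dimension bounds are sharp. Globally the Newton-Cartan equations are not sufficient. On closed slices of special holonomy, a vacuum solution is a limit of exact relativistic solutions if and only if its spatial metric follows a null geodesic in moduli space. The relativistic solutions can then be chosen to keep all its spatial symmetries.
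\end{abstract}

\tableofcontents

\section{Introduction}
Newton-Cartan gravity (NC) \cite{Cartan} is what remains of general relativity (GR) when the speed of light is sent to infinity \cite{Limit}. Its spatial metric is Ricci flat, so in more than three space dimensions it can be curved. Van den Bleeken and Yunus \cite{VY} used this by reducing the theory on a circle. They found Newton-Cartan-Maxwell dilaton theory (NCMD), in which a vector and a scalar source the spatial curvature. They also showed that its equations are the limit of those of Einstein-Maxwell dilaton theory (EMD), so that the following diagram commutes:
\[
\begin{CD}
\mathrm{GR} @>{c\to\infty}>> \mathrm{NC}\\
@V{\mathrm{KK}}VV @VV{\mathrm{KK}}V\\
\mathrm{EMD} @>{c\to\infty}>> \mathrm{NCMD}
\end{CD}
\]
The large $c$ expansion has since been extended to torsion and strong fields \cite{VdB}, general matter couplings \cite{HHO}, odd powers of $1/c$ \cite{EHV} and higher orders \cite{EHVZ}.

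These results concern equations and formal series. They show that a limit of relativistic solutions solves the nonrelativistic equations. To use the nonrelativistic theory as an approximation one needs the converse, namely that its solutions have exact relativistic solutions nearby. Let GR and NC now denote the sets of vacuum solutions, and let a superscript $G$ select those invariant under the Kaluza-Klein group. The diagram gives only the inclusions
\begin{equation}
\lim\big(\mathrm{GR}^G\big)\ \subseteq\ \big(\lim\mathrm{GR}\big)^G\ \subseteq\ \mathrm{NC}^G .\label{incl}
\end{equation}
Reduction and limit commute on solutions when the first inclusion is an equality. The nonrelativistic equations describe exactly the limits when the second is an equality too. We will see that each can be strict.

Our first result is that both are equalities for local analytic solutions, for any Lie group $G$, if there are at least two unreduced and three total space dimensions. More generally, any analytic solution of the $1/c$ expansion truncated at any order can be completed to a convergent series. The idea is to evolve in a spatial direction. A constant time surface becomes characteristic as $c\to\infty$, but a timelike surface does not, and the constraints on it can be solved along a second spatial direction.

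Our second result is global and needs no analyticity. It concerns closed slices of special holonomy, such as tori, K3 surfaces, Calabi-Yau and $G_2$ manifolds, and their products. There the first inclusion is an equality and the second is strict. Newton-Cartan gravity leaves the shape moduli as free functions of time. We prove that the limits are precisely the null geodesics in moduli space.

Rigorous Newtonian limits have been constructed for the constraints \cite{Lott}, for Vlasov matter \cite{Rendall}, for stationary stars \cite{Heilig} and for dynamical fluids, in the cosmological case to arbitrary order \cite{Oliynyk}. See \cite{OS} for a review. Those works treat matter that we do not, but in all of them the limiting space is flat. The curved sector found in \cite{VY} is therefore outside their scope.

Geodesic motion of moduli is Manton's approximation \cite{Manton}, which Stuart justified for Yang-Mills-Higgs monopoles \cite{Stuart}. In gravity it has been used for Kaluza-Klein monopoles \cite{Ruback} and Calabi-Yau reductions \cite{HLS}, and the role of \emph{null} geodesics was stressed in \cite{KSV}. The geodesic equation is thus expected. What we add is a proof that it is necessary, assuming only convergence, and that it is sufficient for exact solutions to exist. Controlling the higher dimensional equations when moduli vary is listed as an open problem in \cite{BHJ}, and our result does this for vacuum solutions whose moduli depend slowly on time alone. A different construction \cite{AKM} turns arbitrary curves in moduli space into spacetimes with a lightlike parallel spinor, without imposing the vacuum equations. To our knowledge neither of our two results has appeared before.

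We do not solve the global problem on noncompact slices. In particular, for the monopoles of \cite{VY} our statement is local.

\paragraph{Overview}
Section \ref{NC} reviews the limit in a form that is regular at $c=\infty$, and section \ref{KK} does the same for the reduced theories. Section \ref{local} contains the local result and section \ref{closed} the global one. Section \ref{examples} gives examples, including those that show the dimension bounds are sharp. Conventions and quoted facts are collected in appendix \ref{notation}. The estimates that complete section \ref{closed} are in appendix \ref{exact}.

\section{Newton-Cartan gravity}\label{NC}
We work in $(1,n)$ dimensions and put $\e=c^{-1}$, $\eta=c^{-2}$. Write the relativistic metric as
\begin{equation}
g=-\eta^{-1}dt^2+\gamma,\qquad \gamma=-2\Phi\,dt^2+2C_i\,dx^idt+h_{ij}dx^idx^j ,\label{metric}
\end{equation}
where $h$ is positive definite and $\gamma$ may depend on $\eta$. Regarding $C$ as a vector field, the inverse is
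\begin{equation}
g^{-1}=h^{-1}-\eta N^{-2}(\pp_t-C)^2,\qquad N^2=1+\eta(2\Phi+|C|^2).
\end{equation}
The singular term in \eqref{metric} is constant. The connection and curvature are therefore analytic in $\eta$, $\gamma$ and its derivatives, also at $\eta=0$, where they become those of Newton-Cartan geometry \cite{Limit}.

It is convenient to trade $\Phi$ for $U$, defined by $N=1+\eta U$, so that $\Phi=U+\frac\eta2U^2-\frac12|C|^2$. We also set
\[
D=N^{-1}(\pp_t-\cL_C),\qquad \Theta=\tfrac12Dh,\qquad \theta=\tr\Theta .
\]
The components of the Ricci tensor along the slices and along $N^{-1}(\pp_t-C)$ are the usual ADM expressions
\begin{eqnarray}
\cE&=&\Ric(h)+\eta\left(D\Theta+\theta\Theta-2\Theta^2-N^{-1}\nabla^2U\right),\label{E}\\
\cM&=&\dv\Theta-d\theta,\label{M}\\
\cR&=&N^{-1}\Delta U-D\theta-|\Theta|^2 .\label{R}
\end{eqnarray}
For $\eta>0$ the equations $\cE=\cM=\cR=0$ are those of Einstein. For $\eta=0$ they are the vacuum Newton-Cartan equations. The Hamiltonian constraint is the vanishing of
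\begin{equation}
\cH=\tr\cE+\eta\cR=R(h)+\eta\left(\theta^2-|\Theta|^2\right),\label{H}
\end{equation}
and the contracted Bianchi identity splits into
\begin{eqnarray}
N^{-2}\dv(N^2\cM)&=&\tfrac12D\cH+\eta\theta\cR+\Theta\cdot\cE,\label{B0}\\
\dv\cE-\tfrac12d\tr\cE&=&\eta\left[(D+\theta)\cM-\tfrac12d\cR-N^{-1}(\cE+\eta\cR h)(\nabla U,\cdot)\right].\label{Bi}
\end{eqnarray}

By a \emph{lift} of a nonrelativistic solution we mean exact relativistic solutions \eqref{metric}, for a sequence $c\to\infty$, that converge to it. Precisely, on each compact set they are defined for large $c$, and $\gamma$ and any matter fields converge with all derivatives.

We call \eqref{metric} the Newton-Cartan regime. In the \emph{strong field regime} \cite{VdB,EHV,EHVZ} one instead uses the components of $g$ in the coordinates $(ct,x^i)$ and expands them in $\e$ at fixed $(t,x)$. They are assumed to form a Lorentzian matrix with $g_{00}<0$ at $\e=0$. Since $\pp_0=\e\pp_t$, the equations are again analytic at $\e=0$.

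\section{Kaluza-Klein reduction}\label{KK}
Let spacetime be locally $\mathbb R^{1+d}\times G$, with $G$ any Lie group and $n=d+\dim G$. In terms of left invariant one-forms $\vartheta^I$, an invariant metric is \cite{SS}
\begin{equation}
g=g^{(d)}+M_{IJ}(\vartheta^I+A^I)(\vartheta^J+A^J).\label{ansatz}
\end{equation}
The fields $g^{(d)}$, $M_{IJ}$ and $A^I$ live on $\mathbb R^{1+d}$. Adding $\eta^{-1}dt^2$ to both sides gives the same relation between $\gamma$ and $\gamma^{(d)}$. This is an invertible change of variables in which $c$ does not appear. On equations, reduction therefore commutes with every order of the expansion. For $G=U(1)$, $M=\Omega^2$ and $A_0=-\Psi$ it is the ansatz of \cite{VY}.

The theories of \cite{VY} with general dilaton coupling are not reductions of pure gravity, so we include them separately. With $\Omega=e^\sigma$, $F=dA$ and any real $q$, their equations are $E=Y=Z=0$, where\footnote{Multiplying by $\Omega$ gives the power $\Omega^{2q+3}$ in all Maxwell terms, as required by \eqref{noether}. In \cite{VY} some of these are printed as $\Omega^{q+3}$. There is no difference in the Kaluza-Klein case $q=0$.}
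\begin{eqnarray}
E_{\mu\nu}&=&R_{\mu\nu}-\nabla_\mu\nabla_\nu\sigma-(q+1)\nabla_\mu\sigma\nabla_\nu\sigma-\tfrac12\Omega^{2q+2}F_{\mu\rho}F_\nu{}^\rho,\nonumber\\
Y_\nu&=&(\nabla^\mu+\nabla^\mu\sigma)\left(\Omega^{2q+2}F_{\mu\nu}\right),\label{EMD}\\
Z&=&(\nabla^\mu+\nabla^\mu\sigma)\nabla_\mu\sigma-\tfrac14\Omega^{2q+2}F_{\mu\nu}F^{\mu\nu}.\nonumber
\end{eqnarray}
Here $\nabla$ is the spacetime connection. For $\eta>0$ this is EMD theory in the conformal frame found in \cite{VY}. Only the connection and the inverse metric occur, so the equations are regular at $\eta=0$, where they define NCMD theory. The Bianchi identities for the curvature and for $F$ give
\begin{equation}
\begin{gathered}
(\nabla^\mu+\nabla^\mu\sigma)Y_\mu=0,\\
(\nabla^\mu+\nabla^\mu\sigma)E_{\mu\nu}-\tfrac12\nabla_\nu(E^\mu{}_\mu-Z)+(q+1)Z\nabla_\nu\sigma+\tfrac12F_\nu{}^\mu Y_\mu=0 .
\end{gathered}\label{noether}
\end{equation}
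These hold for arbitrary fields, and by continuity also at $c=\infty$.

\section{Local lifts}\label{local}
We now come to the first main result. Let $\lambda$ stand for $\eta$ in the Newton-Cartan regime and for $\e$ in the strong field regime. The metric unknowns are the components of $\gamma$ in the first case and of $g$ in the second.

\begin{result}\label{res1}
Consider vacuum gravity, or the theory \eqref{EMD} with any $q$, on $\mathbb R^{1+d}\times G$, with $d\geq2$ and $n=d+\dim G\geq3$. In either regime, suppose we are given $G$-invariant fields that are analytic in $(t,x,\lambda)$ near the origin and solve all equations up to $O(\lambda^m)$, for some $m\geq1$. Then there is a $G$-invariant exact solution, analytic in $(t,x,\lambda)$ near the origin, that differs from them by $O(\lambda^m)$.
\end{result}

The exact solution is a power series in $\lambda$ that converges on a region independent of $c$. Taking $m=1$ shows that every analytic solution of NCMD theory, or of any of these reductions of Newton-Cartan gravity, lifts near each point. Both inclusions in \eqref{incl} are then equalities. We give the proof for \eqref{EMD}. For vacuum gravity, delete $A$, $\sigma$, $Y$ and $Z$ throughout.

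\paragraph{Setup}
We use the Cauchy-Kovalevskaya theorem in the following form. Consider a system $\pp_z^{n_I}u_I=f_I$, with $f_I$ analytic. Suppose each $u_J$ enters the right hand sides with at most $n_J$ derivatives, of which fewer than $n_J$ are along $z$. Then analytic data at $z=0$ determine a unique local analytic solution.

We count $\lambda$ among the independent variables. No $\lambda$ derivatives will occur. So if a function satisfies the system and the data up to $O(\lambda^m)$, it agrees with the solution up to $O(\lambda^m)$. Indeed, they agree at $\lambda=0$ by uniqueness, and a first nonzero coefficient of their difference below order $m$ would solve a homogeneous linear system of the same type with zero data.

Let the frame $e_\mu$ consist of $e_0$, the $\pp_i$ and left invariant vector fields on $G$. Here $e_0=\pp_t$ or $e_0=\e\pp_t$, according to the regime. Invariant tensors have components that depend on $(t,x)$ only. Since $dt$ is closed, the singular term of \eqref{metric} drops out of the connection in this frame too. The second derivative terms in the equations are
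\begin{eqnarray}
E_{\mu\nu}&\simeq&\tfrac12g^{\rho\tau}\left(e_\rho e_\mu g_{\nu\tau}+e_\rho e_\nu g_{\mu\tau}-e_\rho e_\tau g_{\mu\nu}-e_\mu e_\nu g_{\rho\tau}\right)-e_\mu e_\nu\sigma,\nonumber\\
Y_\nu&\simeq&\Omega^{2q+2}g^{\rho\tau}e_\rho(e_\tau A_\nu-e_\nu A_\tau),\qquad Z\simeq g^{\rho\tau}e_\rho e_\tau\sigma .\label{symbol}
\end{eqnarray}
It follows that no $\pp_1^2$ occurs in the combinations
\begin{equation}
\cC_\nu=g^{1\mu}E_{\mu\nu}-\tfrac12\delta^1_\nu\left(E^\mu{}_\mu-Z\right),\qquad \mathcal Y=g^{1\mu}Y_\mu .
\end{equation}
These are the constraints on the surface $x^1=0$.

\paragraph{Solving the constraints}
Use $g^{\mu\nu}$ at the origin, with $\lambda=0$, as a bilinear form on covectors. In both regimes it is positive definite on the $n$ dimensional space of covectors with zero time component. After a linear change of the $x^i$, the covectors $\xi=dx^1$ and $\zeta=dx^2$ are orthonormal. This uses $d\geq2$. Let $\Lambda$ be their orthogonal complement in the space of all covectors. Because $n\geq3$, it contains a unit covector $\omega$. We extend $\omega$ and $\Lambda$ with constant frame components.

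Add to the given fields the corrections
\begin{equation}
\delta g=(\alpha+x^1\beta)\,\omega\otimes\omega+x^1(\zeta\otimes\kappa+\kappa\otimes\zeta),\qquad \delta A=x^1\chi\,\zeta .\label{corr}
\end{equation}
The unknowns $\alpha,\beta,\chi$ are scalars, $\kappa$ takes values in $\Lambda$, and none depends on $x^1$. On $x^1=0$ the constraints are of second order in $\alpha$ and of first order in the other unknowns. They are affine in $\alpha''$, $\beta'$, $\kappa'$ and $\chi'$, where a prime denotes $\pp_2$. By \eqref{symbol}, at the origin and for $\alpha=0$, these derivatives contribute
\[
E=-\tfrac12\alpha''(\omega\otimes\omega+\zeta\otimes\zeta)-\tfrac12\beta'(\xi\otimes\zeta+\zeta\otimes\xi)+\tfrac12(\xi\otimes\kappa'+\kappa'\otimes\xi)+\ldots
\]
and $Y=-\Omega^{2q+2}\chi'\xi+\ldots$. Hence
\begin{equation}
\cC=\tfrac12\left(\alpha''\xi-\beta'\zeta+\kappa'\right)+\ldots,\qquad \mathcal Y=-\Omega^{2q+2}\chi'+\ldots
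\end{equation}
Covectors decompose as $\mathbb R\xi\oplus\mathbb R\zeta\oplus\Lambda$, so the coefficient matrix is invertible there, and hence nearby. Thus $\cC=\mathcal Y=0$ is a Cauchy-Kovalevskaya system in $x^2$. We solve it with zero data. Since zero solves it up to $O(\lambda^m)$, the corrections \eqref{corr} are $O(\lambda^m)$.

\paragraph{Evolution}
Let $a,b$ run over all frame indices other than $1$. Keep $g_{1\mu}$ and $A_1$ equal to the corrected fields. The only $\pp_1^2$ terms in $E_{ab}$, $Y_a$ and $Z$ are
\[
-\tfrac12g^{11}\pp_1^2g_{ab},\qquad \Omega^{2q+2}g^{11}\pp_1^2A_a,\qquad g^{11}\pp_1^2\sigma ,
\]
and $g^{11}=1$ at the origin. So $E_{ab}=Y_a=Z=0$ is a Cauchy-Kovalevskaya system in $x^1$ for $(g_{ab},A_a,\sigma)$. We solve it with the Cauchy data of the corrected fields. The solution differs from them by $O(\lambda^m)$, and it still satisfies the constraints on $x^1=0$.

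\paragraph{The remaining equations}
For this solution the constraints reduce to
\[
\cC_a=g^{11}E_{1a},\qquad \cC_1=\tfrac12g^{11}E_{11},\qquad \mathcal Y=g^{11}Y_1 ,
\]
so $E_{1\mu}$ and $Y_1$ vanish on $x^1=0$. The identities \eqref{noether} form a homogeneous linear first order system for these quantities. Its $\pp_1$ terms are $g^{11}\pp_1Y_1$, $g^{11}\pp_1E_{1a}$ and $\frac12g^{11}\pp_1E_{11}$, one in each equation. By uniqueness $E_{1\mu}=Y_1=0$ near the origin. This proves result \ref{res1}.

\section{Lifts on closed slices}\label{closed}
We now consider smooth vacuum Newton-Cartan solutions on $I\times\Sigma$. Here $I$ is an open interval and $\Sigma$ is closed, connected and oriented, of dimension $n\geq3$. We assume the Ricci flat metrics $h(t)$ have \emph{special holonomy}, by which we mean that the universal cover carries a nonzero parallel spinor.

Let $\cZ_t$ be the kernel of the Lichnerowicz operator $\Delta_L$ of $h(t)$, and $P$ the $L^2$ projection onto it. We call its elements zero modes. By the facts quoted in appendix \ref{notation}, the moduli space of these metrics is a manifold with tangent space $\cZ_t$. It carries DeWitt's metric \cite{DeWitt}
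\begin{equation}
\mathcal G(v,v)=\int_\Sigma\left(|v|^2-(\tr v)^2\right),\qquad v\in\cZ_t ,\label{dewitt}
\end{equation}
which is negative on rescalings and positive on traceless zero modes.

\begin{result}\label{res2}
For such a solution the following are equivalent.
\begin{enumerate}
\item[(i)] It has a lift.
\item[(ii)] The curve $[h(t)]$ in moduli space is constant, or is a null geodesic of \eqref{dewitt} with affine parameter $t$.
\item[(iii)] It has a lift, defined for all large $c$, with an asymptotic expansion to all orders in $c^{-2}$. This lift is invariant under every diffeomorphism of $\Sigma$ that preserves the given solution.
\end{enumerate}
\end{result}

The equivalence of (i) and (iii) says that the first inclusion in \eqref{incl} is an equality for any group acting on $\Sigma$. Clearly (iii) implies (i). After fixing a gauge we show that (i) implies (ii) and that (ii) implies (iii).

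\paragraph{Gauge fixing}
Time dependent spatial diffeomorphisms map lifts to lifts. So does $t\to t+\eta f(t,x)$, which acts on the limit by $C\to C-df$, $\Phi\to\Phi+\dot f$.

First solve the elliptic equation $\dv(\dot h+\cL_Xh)=0$ for $X$ orthogonal to the Killing fields. The solution is smooth in $t$, because the number of Killing fields is always $b_1(\Sigma)$. Pulling back by the flow of $X$ makes $\dot h$ divergence free. Since $\Ric'(\dot h)=0$, the trace of \eqref{linric} shows that $\tr\dot h$ is constant on $\Sigma$, and then that $\dot h\in\cZ_t$.

The equation $\cM=0$ now reads $d^\dagger dC=0$, so $C$ is the sum of an exact and a parallel form. We remove the first by shifting $t$ and the second by its flow. All these steps can be done equivariantly under the symmetries of the solution. We may thus assume
\begin{equation}
C=0,\qquad \Theta=\tfrac12\dot h\in\cZ_t,\qquad \theta=\theta(t).\label{gauge}
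\end{equation}

In this gauge the space $\mathfrak t$ of Killing fields does not depend on time. To see this, differentiate $\cL_{X(t)}h(t)=0$. Zero modes are invariant under Killing fields, so $\cL_X\dot h=0$ and $\dot X$ is again Killing. Let $\Gamma$ be the compact group of diffeomorphisms preserving all $h(t)$. It contains the flows of $\mathfrak t$. It also preserves $U$, which \eqref{R} determines up to a function of time.

\paragraph{The geodesic equation}
Put $S=\dot\Theta+\theta\Theta-2\Theta^2$, and write $\langle\,\cdot\,\rangle$ for the average over $\Sigma$. Geodesics of \eqref{dewitt} extremize $\int dt\int_\Sigma(|\Theta|^2-\theta^2)$ among Ricci flat paths. On a varied path a shift is needed to keep $\Theta$ in $\cZ_t$, but its variation drops out because $\cM=0$. Varying $h$ by a zero mode gives
\begin{equation}
PS=\left(\dot\theta+\tfrac12\theta^2+\tfrac12\langle|\Theta|^2\rangle\right)h .\label{geo}
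\end{equation}
The curve is null if $\langle|\Theta|^2\rangle=\theta^2$.

The average of the Newton-Cartan equation $\cR=0$ is $\dot\theta=-\langle|\Theta|^2\rangle$. It turns the right hand side of \eqref{geo} into $\frac12(\theta^2-\langle|\Theta|^2\rangle)h$. It also gives $\tr PS=\dot\theta+\theta^2=\theta^2-\langle|\Theta|^2\rangle$. So for a Newton-Cartan solution, condition (ii) is equivalent to
\begin{equation}
P\left(\dot\Theta+\theta\Theta-2\Theta^2\right)=0 .\label{hidden}
\end{equation}
Conversely, on any null geodesic the trace of \eqref{geo} gives $\dot\theta+\theta^2=0$. Then $\cR=0$ can be solved for $U$, so every null geodesic comes from a Newton-Cartan solution.

\paragraph{Necessity}
Suppose a lift is given, with spatial metrics $h_c$, and fix $t$. We assume no expansion of $h_c$. By \eqref{E},
\begin{equation}
\eta^{-1}\Ric(h_c)\to-S+\nabla^2U .\label{limric}
\end{equation}
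By the slice theorem we may pull back by diffeomorphisms tending to the identity and assume $\dv_hh_c=0$. By fact (b) of appendix \ref{notation} we can then write $h_c=z_c+v_c$. Here $z_c\to h$ is Ricci flat, and $v_c\to0$ satisfies $\dv v_c=0$ and $Pv_c=0$.

On tensors with these two properties, \eqref{linric} gives $\tr\Ric'(v)=-\Delta\tr v$ and $\Delta_Lv=2\Ric'(v)+\nabla^2\tr v$. Elliptic estimates then give $\|v\|_{H^2}\lesssim\|\Ric'(v)\|_{L^2}$. Integrating the derivative of $\Ric$ along the segment from $z_c$ to $h_c$, we also have
\[
\|\Ric(h_c)-\Ric'(v_c)\|_{L^2}=o(1)\,\|v_c\|_{H^2}.
\]
With \eqref{limric} these two bounds imply $\|v_c\|_{H^2}=O(\eta)$. Since $P\Ric'=0$, it follows that $P\Ric(h_c)=o(\eta)$. As $P$ annihilates Hessians, \eqref{limric} yields \eqref{hidden}.

\paragraph{Sufficiency to all orders}
Assume \eqref{hidden}. Then $\dot\theta=-\theta^2$, so $\theta$ vanishes either always or never. If it vanishes, the null condition gives $\Theta=0$, $U$ depends only on $t$, and $-(c^2+2U)dt^2+h$ is an exact lift. From now on $\theta\neq0$.

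We build a $\Gamma$-invariant formal solution in powers of $\eta$. A subscript $m$ denotes the coefficient of $\eta^m$. All operators and averages acting on such coefficients refer to the Newton-Cartan background. The induction hypothesis is
\begin{equation}
\cE,\ \cM,\ \cR=O(\eta^m),\qquad P\cE_m=0 .\label{ind}
\end{equation}
For $m=1$ it holds by \eqref{hidden}. We pass from $m$ to $m+1$ in four steps.

\emph{Step 1: the massive modes.} By \eqref{Bi}, $\dv\cE_m=\frac12d\tr\cE_m$. So by \eqref{solve}, adding $-2\eta^m\Delta_L^{-1}\cE_m$ to $h$ achieves
\begin{equation}
\cE=O(\eta^{m+1}),\qquad \cM,\ \cR=O(\eta^m).\label{ind2}
\end{equation}
We now add $\eta^m(v,b,\varphi)$ to $(h,C,U)$, with $v(t)\in\cZ_t$. Any such addition preserves \eqref{ind2}.

\emph{Step 2: the shift.} Take any $v$, at first with $b=\varphi=0$. Identity \eqref{B0} gives $\dv\cM_m=0$. Each $X\in\mathfrak t$ is a Killing field of the corrected spatial metric, so integration by parts in \eqref{M} gives $\int\cM(X)=0$. Thus $\cM_m$ is co-closed and orthogonal to the harmonic forms.

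The field $b$ changes $\cM_m$ by $\frac12d^\dagger db$, while $\varphi$ does not change it. So there is a unique co-exact $b$ that makes $\cM_m=0$. At each time it is an affine function of $v$ and $\dot v$. We make this choice.

\emph{Step 3: the moduli.} Consider $P\cE_{m+1}$. The fields $\varphi$ and $\dot b$ enter $\cE_{m+1}$ only through $-\nabla^2\varphi$ and $-\frac12\cL_{\dot b}h$, which $P$ annihilates. A nonlinear term occurs only for $m=1$, and it is $\frac12\Ric''(v,v)$. By fact (b), $v$ is tangent to a curve of Ricci flat metrics. Differentiating twice along that curve shows that this term is in the image of $\Ric'$, so $P$ annihilates it as well.

In a smooth basis of $\cZ_t$ the condition $P\cE_{m+1}=0$ is therefore a finite linear system
\begin{equation}
\tfrac12\ddot v+K_1(t)\dot v+K_0(t)v=j(t)\label{ode}
\end{equation}
with smooth coefficients. It can be solved on all of $I$. Fix $t_0\in I$ and take the data $v=0$, $\dot v=\alpha h$ there, with $\alpha$ a constant. At $t_0$ this constant does not affect $b$, and it changes $\Theta$ by $\frac12\eta^m\alpha h$. By \eqref{H} it changes $\cH_{m+1}$ by $(n-1)\alpha\theta$. Since $\theta\neq0$, we can choose $\alpha$ so that $\langle\cH_{m+1}\rangle=0$ at $t_0$.

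\emph{Step 4: the potential.} Both $h$ and $\Theta$ are zero modes, so now $\langle\tr\cE_{m+1}\rangle=\langle\Theta\cdot\cE_{m+1}\rangle=0$. Hence $y=\langle\cR_m\rangle$ equals $\langle\cH_{m+1}\rangle$. Multiply \eqref{B0} by $N^2$, integrate over $\Sigma$ and take the coefficient of $\eta^{m+1}$. Averaging commutes with $\pp_t$ because $\theta$ is constant on $\Sigma$, and we find
\[
\dot y+2\theta y=0 .
\]
Since $y(t_0)=0$, $y$ vanishes for all $t$. The field $\varphi$ changes $\cR_m$ by $\Delta\varphi$, so a unique $\varphi$ of zero average makes $\cR_m=0$.

This establishes \eqref{ind} for $m+1$. Each correction was fixed uniquely by $\Gamma$-invariant conditions, so it is $\Gamma$-invariant. There are thus no obstructions beyond \eqref{hidden}. In appendix \ref{exact} we construct $\Gamma$-invariant exact solutions with this formal series as their asymptotic expansion, which completes the proof of result \ref{res2}.

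\section{Examples}\label{examples}
\paragraph{Monopoles}
Let $V(t,x)>0$ be analytic, and harmonic in $x\in\mathbb R^3$. Following section 6 of \cite{VY}, take $h_{ij}=V\delta_{ij}$, $\Omega=V^{-1/2}$ and $\operatorname{curl}A=\operatorname{grad}V$, in flat vector notation. Choose $\Psi$ so that $\mathbf E=-\operatorname{grad}\Psi-\dot A$ is divergence free, and $C$ so that $\operatorname{curl}C=-\mathbf E$. The only remaining NCMD equation, for $q=0$, is a Poisson equation for $\Phi$. All these equations have local analytic solutions. We may take
\[
V=1+\sum_a\frac{p_a(t)}{|x-x_a(t)|}
\]
with arbitrary positive analytic charges and analytic trajectories. By result \ref{res1}, near any point away from the centres this field begins a convergent series of exact EMD solutions. So neither charge conservation nor the law of motion of \cite{Ruback} arises as a local obstruction there, at any order in $1/c$.

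\paragraph{Failure of commutation for $d=1$}
Take $n=3$ with coordinates $(x,y,z)$, and let $G$ be the translations of $y$ and $z$. For any analytic function $e(t)$,
\[
h=dx^2+dy^2+dz^2,\qquad C=e(t)\,x\,\pp_y,\qquad U=\tfrac14e(t)^2x^2
\]
solves (\ref{E}--\ref{R}) at $\eta=0$. In the reduced theory it is a uniform electric field $F^y_{xt}=e(t)$. Result \ref{res1}, applied with the trivial group, gives a local lift.

For a $G$-invariant lift, the two dimensional Maxwell equations that follow from \eqref{ansatz} would make
\[
\frac{\sqrt{\det M}\,M_{yJ}F^J_{xt}}{N\sqrt{h^{(1)}_{xx}}}
\]
independent of $t$ and $x$. This quantity tends to $e(t)$. If $e$ is not constant there is therefore no invariant lift. The first inclusion in \eqref{incl} is strict, and the bound $d\geq2$ is sharp.

\paragraph{Two space dimensions}
For $n=d=2$, the flat metric with $C=0$ and $\Phi=x^1x^2$ is a Newton-Cartan solution with nonzero curvature $R^i{}_{0j0}=\pp_i\pp_j\Phi$. Three dimensional vacuum spacetimes are flat, so it has no lift even locally. The bound $n\geq3$ is therefore sharp as well.

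\paragraph{A rolling radion}
On $T^3\times S^1$ take $h=a(t)^2dx^idx^i+\Omega(t)^2dy^2$ and $C=\Phi=0$. The nonrelativistic equations reduce to
\[
3\ddot a/a+\ddot\Omega/\Omega=0 ,
\]
which leaves a free function, like the free shear of Newtonian cosmology \cite{HS}. Condition \eqref{hidden} allows only the static solution and the Kasner solutions $(a,\Omega)=(1,t)$ and $(t^{1/2},t^{-1/2})$, up to constant factors and affine changes of $t$. By result \ref{res2} the others have no lift at all, homogeneous or not. The analytic ones nevertheless lift near every point.

\paragraph{Rolling Calabi-Yau moduli}
In general, write $h=\mathcal V^{2/n}\check h$ with $\check h$ of unit volume. Let $d\ell^2$ be the $L^2$ metric on unit volume moduli. Then
\[
\mathcal G=\mathcal V\left(-\tfrac{4(n-1)}{n}(d\log\mathcal V)^2+d\ell^2\right).
\]
On a nonconstant null geodesic, after an affine change of time, $\mathcal V\propto t$ and $\check h$ follows a geodesic of $d\ell^2$ with arc length $2\sqrt{(n-1)/n}\,\log t$. On K3, for instance, any geodesic in the 57 dimensional space of shapes gives a family of exact five dimensional vacuum spacetimes. On the product of $T^3$ with a Calabi-Yau threefold we obtain exact ten dimensional vacuum cosmologies with rolling moduli.

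By contrast, $h=t^2h_0$ with $C=\Phi=0$ solves the Newton-Cartan equations for any Ricci flat $h_0$. It is timelike in moduli space and so has no lift. The second inclusion in \eqref{incl} is thus strict on every closed manifold of special holonomy.

\appendix
\section{Notation and conventions}\label{notation}
\paragraph{Operators}
A dot is $\pp_t$ acting on components. Outside sections \ref{KK} and \ref{local}, $\nabla$ is the connection of $h$. We write $\Delta=\nabla^i\nabla_i$, $\nabla^2$ for the Hessian, $d^\dagger$ for the codifferential, $(\dv v)_j=\nabla^iv_{ij}$, $(\Theta^2)_{ij}=\Theta_{ik}\Theta^k{}_j$ and $u\cdot v=u^{ij}v_{ij}$. The $L^2$ product is $(u,v)$. The symbol $\lesssim$ means an inequality up to a constant independent of $c$. A quantity is $O(\eta^\infty)$ if it and all its derivatives are $O(\eta^m)$ on compact sets, for every $m$.

\paragraph{Closed Ricci flat manifolds}
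For this paragraph see \cite{Besse}. Killing fields, conformal Killing fields and duals of harmonic one-forms all coincide with the parallel fields. The Lichnerowicz operator $\Delta_Lv_{ij}=-\Delta v_{ij}-2R_{ikjl}v^{kl}$ satisfies $\tr\Delta_L=-\Delta\tr$ and $\dv\Delta_L=-\Delta\dv$. The linearized Ricci tensor is
\begin{equation}
\Ric'(v)=\tfrac12\Delta_Lv+\tfrac12\cL_{\mathcal Bv}h,\qquad \mathcal Bv=\dv v-\tfrac12d\tr v .\label{linric}
\end{equation}
Zero modes have constant trace. Their divergence is parallel and orthogonal to parallel forms, hence zero. So $\Ric'$ vanishes on them, and $P$ annihilates both Lie derivatives of $h$ and the image of $\Ric'$. Moreover
\begin{equation}
Pu=0,\quad \mathcal Bu=0\qquad\Longrightarrow\qquad \Ric'(2\Delta_L^{-1}u)=u ,\label{solve}
\end{equation}
since $\mathcal B\Delta_L^{-1}u$ is then harmonic and so parallel.

Ebin's slice theorem \cite{Ebin} says that any metric close to $h$ in a high Sobolev norm can be moved into the slice $h+\ker\dv$ by a diffeomorphism close to the identity.

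\paragraph{Special holonomy}
We use two facts about closed manifolds whose universal cover has a parallel spinor. Both can be found in \cite{AKWW}.
\begin{enumerate}
\item[(a)] There is a finite Riemannian cover $T^l\times\Sigma'$, with $T^l$ a flat torus and $\Sigma'$ simply connected \cite{CG}. On this cover $\Delta_L\geq0$ \cite{Stable}. Every zero mode on it is the sum of a constant tensor on $T^l$ and a zero mode on $\Sigma'$ \cite{Kroencke}.
\item[(b)] The Ricci flat metrics near $h$ in the slice form a smooth manifold with tangent space $\ker\Delta_L$. Along a smooth Ricci flat path, special holonomy persists and $\dim\ker\Delta_L$ is constant \cite{Nordstrom,AKWW}.
\end{enumerate}
By moduli space we mean the premoduli space, for which (b) provides local charts. It follows from (a) that zero modes are invariant under Killing fields. It also follows that, on the cover, they are even under the reflection $y\to-y$ of the torus. Parallel one-forms are odd under this reflection.

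\section{From formal to exact solutions}\label{exact}
Here we finish the proof of result \ref{res2}. Preparing data so that fast oscillations are not excited is a standard strategy \cite{Kreiss}, used for the Newtonian limit in \cite{Oliynyk}. Treating zero modes separately is standard in soliton dynamics \cite{Stuart}. The difficulty is that a fixed interval of $t$ contains of order $c$ light crossing times, and the energy does not control the zero modes.

\paragraph{Setup}
Borel's lemma gives $\Gamma$-invariant fields $(\bar h,\bar C,\bar U)$, smooth in $(t,x,\eta)$, whose Taylor series in $\eta$ is the formal solution. The corresponding metric $\bar g$ has Ricci tensor $O(\eta^\infty)$. Unbarred $h,\Theta,\theta$ refer to the Newton-Cartan solution. Fix a compact interval $J\subset I$ containing $t_0$.

\paragraph{Initial data}
At $t_0$ we look for a solution of the constraints of the form
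\[
h_*=e^{2\eta f}\bar h,\qquad \Theta_*=\bar\Theta+\alpha\bar h+\mathbb LX .
\]
Here $\mathbb LX$ is the traceless part of $\cL_X\bar h$ and $\alpha$ is a constant. The function $f$ has zero average, $X$ is orthogonal to $\mathfrak t$, and both are $\Gamma$-invariant. Let $\Pi$ project orthogonally to the parallel one-forms of $h(t_0)$. Consider the map
\[
(\eta;f,\alpha,X)\ \mapsto\ (\eta^{-1}\cH,\ \Pi\cM)
\]
from invariant $H^{r+2}$ fields to invariant $H^r$ fields, with $r$ large. It is smooth also at $\eta=0$, because there $h_*=h(t_0)$ is scalar flat. Its derivative in $(f,\alpha,X)$ at the origin is
\[
\left(-2(n-1)\Delta f+2(n-1)\theta\alpha-2\Theta\cdot\mathbb LX,\ \ \dv\mathbb LX\right).
\]
This is an isomorphism. Indeed, $\dv\mathbb L$ is elliptic and self-adjoint with kernel $\mathfrak t$, and since $\theta\neq0$ the constant $\alpha$ supplies the constant functions missed by $\Delta$.

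At $(f,\alpha,X)=0$ the map is $O(\eta^\infty)$. The implicit function theorem therefore gives a zero with $(f,\alpha,X)=O(\eta^\infty)$ in $H^{r+2}$. It is smooth by elliptic regularity, and by local uniqueness the bound holds for every $r$.

For these data $\cM$ is a parallel form of $h(t_0)$. Its dual $X'\in\mathfrak t$ is a Killing field of $h_*$, so $\int\cM(X')=0$ by \eqref{M}. This forces $\cM=0$. Both constraints now hold exactly.

\paragraph{Gauge fixing}
Use the time coordinate $s=c(t-t_0)$, and write $g=\bar g+u$. We solve
\begin{equation}
\Ric(g)=\tfrac12\cL_Wg,\qquad W^\rho=g^{\mu\nu}\left(\Gamma^\rho_{\mu\nu}(g)-\Gamma^\rho_{\mu\nu}(\bar g)\right).\label{reduced}
\end{equation}
As data we take $(h_*,\Theta_*)$ with the lapse and shift of $\bar g$. We choose the time derivatives of lapse and shift so that $W=0$ initially. Then $u$ and $\pp_su$ are $O(\e^\infty)$ at $s=0$.

We use the standard theory of this quasilinear wave system \cite{Cauchy}. It has a unique smooth local solution, which continues as long as a sufficiently high Sobolev norm of $(u,\pp_su)$ stays small. The constraints imply that $W$ remains zero, so $g$ is a vacuum metric. By uniqueness it is $\Gamma$-invariant. It remains to show that $u$ stays $O(\e^\infty)$ for $t\in J$, which is a range of $s$ of length $O(\e^{-1})$.

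\paragraph{Structure of the equation}
Regard $u=(u_{ss},u_{si},u_{ij})$ as a function, a one-form and a symmetric tensor on $\Sigma$, with the positive inner products given by $h(t)$. Fix an even integer $r>n/2+2$ and any $m\geq5$. Set
\[
\nn u=\|u\|_{H^{r+1}}+\|\pp_su\|_{H^r},
\]
and work on the largest interval around $s=0$, within $J$, on which $\nn u\leq\e^2$.

Up to $O(\e^\infty)$ errors and terms at least quadratic in $(u,\bar\nabla u)$, equation \eqref{reduced} is
\[
-g^{\rho\tau}\bar\nabla_\rho\bar\nabla_\tau u_{\mu\nu}-2\bar R_\mu{}^\rho{}_\nu{}^\tau u_{\rho\tau}=0 .
\]
We have $\bar g=-ds^2+h(t)+O(\e^2)$. To order $\e$, the Christoffel symbols with a time index are $\Gamma^s_{ij}=\e\Theta_{ij}$ and $\Gamma^i_{sj}=\e\Theta^i{}_j$. The curvature differs from that of $h$ by the components $\bar R_{sijk}$, which are linear in $\e\nabla\Theta$. Dividing by $-g^{ss}$ gives
\begin{equation}
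\pp_s^2u+Lu+\e(B_0\pp_su+B_1u)=a^i\nabla_i\pp_su+a^{ij}\nabla_i\nabla_ju+\mathcal F .\label{wave}
\end{equation}
The coefficients $a^i$ and $a^{ij}=a^{ji}$ are the same for all components of $u$. Since $H^r$ is an algebra,
\begin{equation}
\nn a\lesssim\e^2,\qquad \|\mathcal F\|_{H^r}\lesssim\e^2\nn u+\e^m .\label{small}
\end{equation}

The operators on the left of \eqref{wave} depend smoothly on $t$ and not on $\e$. The operator $B_0$ is algebraic, and $B_1u$ is a sum of contractions of $\Theta\otimes\nabla u$ and $\nabla\Theta\otimes u$. Finally $L=(-\Delta)\oplus(-\Delta)\oplus\Delta_L$. By facts (a) and (b), $L$ is nonnegative and its kernel $\mathbb R\oplus\mathfrak t\oplus\cZ_t$ has constant dimension. The kernel is therefore smooth in $t$, and $L$ has a uniform spectral gap on $J$.

A coupling of order $\e$ between elements of $\ker L$ could cause growth like $e^{\sqrt\e s}$, which would be too fast. It is absent:
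\begin{equation}
(\psi',B_1\psi)=0\qquad\text{for all }\psi,\psi'\in\ker L .\label{null}
\end{equation}
To see this, note that $\Theta$ and $\nabla$ together carry three indices. Each complete contraction in the integrand therefore contains the one-form component of exactly one of $\psi,\psi'$. On the cover $T^l\times\Sigma'$ this factor is odd under reflection of the torus. All the other factors are even, including $\Theta$ by \eqref{gauge}. So the integral vanishes.

\paragraph{Zero modes}
Let $\psi(t)$ run over a smooth orthonormal basis of $\ker L$. By \eqref{null} we can define the linear functionals
\[
\ell=(\psi,\cdot\,),\qquad \ell_1=(L^{-1}B_1^\dagger\psi,\cdot\,).
\]
They satisfy $\ell L=0$ and $\ell_1L=\ell B_1$. Define a position and a corrected momentum by
\[
z=\ell u,\qquad p=(\ell-\e\ell_1)\pp_su+\e(\ell B_0-\dot\ell)u .
\]
Differentiate $p$ and use \eqref{wave}. The terms of order $\e$ are
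\[
\e\left(-\ell B_0+\dot\ell+\ell B_0-\dot\ell\right)\pp_su+\e\left(\ell_1L-\ell B_1\right)u=0 .
\]
With \eqref{small} we obtain
\begin{equation}
|\pp_sp|\lesssim\e^2\nn u+\e^m,\qquad |\pp_sz|+|\ell\pp_su|\lesssim|p|+\e\nn u .\label{low}
\end{equation}

\paragraph{Massive modes}
Apply $L^{r/2}$ to \eqref{wave} and put $w=L^{r/2}u$. Commuting $L^{r/2}$ with $\pp_s$ produces a factor $\e$. Commuting it with the $a$ terms saves one derivative, because the principal symbols are scalar. Using \eqref{small} and the fact that $H^{r-1}$ is an algebra, we get
\[
\left\|\pp_s^2w+Lw-a^i\nabla_i\pp_sw-a^{ij}\nabla_i\nabla_jw\right\|_{L^2}\lesssim\e\nn u+\e^m .
\]
Define the energy
\[
\mathsf E=(\pp_sw,\pp_sw)+(w,Lw)+(a^{ij}\nabla_iw,\nabla_jw).
\]
Pair the preceding expression with $\pp_sw$ and integrate by parts. The $s$ derivatives of $L$ and of the inner product are $O(\e)$, and the first derivatives of $a$ are $O(\e^2)$. Hence
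\begin{equation}
|\pp_s\mathsf E|\lesssim\e\nn u^2+\e^m\nn u .\label{high}
\end{equation}

\paragraph{Closing the estimate}
Summing over the basis of $\ker L$, set
\[
\cN^2=\mathsf E+\sum z^2+\e^{-2}\sum p^2 .
\]
By the spectral gap and elliptic regularity, $(w,Lw)$ controls the squared $H^{r+1}$ norm of the part of $u$ orthogonal to $\ker L$. Likewise $\|\pp_sw\|_{L^2}$ controls the $H^r$ norm of that part of $\pp_su$, up to $O(\e\nn u)$. The parts in $\ker L$ are controlled by $z$ and, through \eqref{low}, by $p$. The last term of $\mathsf E$ is $O(\e^2\nn u^2)$. For small $\e$ it follows that
\[
\nn u^2+\e^{-2}\sum p^2\lesssim\cN^2 .
\]
Combining this with \eqref{low} and \eqref{high} gives
\[
|\pp_s\cN^2|\lesssim\e\,\cN^2+\e^{m-1}\cN\lesssim\e\,\cN^2+\e^{2m-3}.
\]
Initially $\cN=O(\e^\infty)$, and $|s|\lesssim\e^{-1}$. Gronwall's inequality then gives $\nn u\lesssim\e^{m-2}$.

For $m\geq5$ and small $\e$ this is strictly better than the assumed bound $\nn u\leq\e^2$. The solution therefore exists on all of $J$. Since $r$ and $m$ can be taken arbitrarily large, $u$ and $\pp_su$ are $O(\e^\infty)$ in every spatial Sobolev norm. Higher time derivatives are bounded using \eqref{reduced}, and returning from $s$ to $t$ costs only powers of $c$. Thus $g-\bar g=O(\eta^\infty)$ on $J\times\Sigma$. The initial data did not depend on $J$, so $g$ is the lift required in (iii).

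\end{document}
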